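\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{deff}[thm]{\bf Definition}

\newcommand{\eop}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boo}{\mathbf{1}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Lft}{\mathsf{Left}}
\newcommand{\Rgt}{\mathsf{Right}}
\newcommand{\Store}{\mathsf{Store}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\rs}{{\upharpoonright}}

\title{The Isomorphism Problem for\\ Scattered Higher-Order Linear Orderings}
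\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear ordering has level $n$ if it is the frontier of the tree generated by a
safe recursion scheme of order $n$. Bloom and \'Esik, for $n=1$, and Braud and
Carayol, in general, proved that a scattered ordering of level $n$ has Hausdorff
rank less than $\omega_{n+1}$, a tower of $n+1$ $\omega$'s. We prove that for
every $n\geq 2$ the same ordinal gives the exact degree of the isomorphism
problem: isomorphism of scattered orderings of level $n$ is Turing equivalent to
the $\omega_{n+1}$-th jump of the empty set. For the whole hierarchy, the problem
is equivalent to the $\epsilon_0$-th jump. The proof shows that an infinite
sequence can be stored in a single argument of ground type and read back, up to
isomorphism, by a scheme of order $2$. Schemes can therefore carry out transfinite
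computations of any length below their rank bound. At level $1$ we show that the
problem is not arithmetical, but we do not determine its degree.
\end{abstract}

\section{Introduction}

Different systems of fixed point equations often define the same linear ordering.
The initial solution of
\begin{eqnarray*}
X &=& \boo + X
\end{eqnarray*}
is $\omega$, and so $X$ and $\boo+X$ are isomorphic: the ordering \emph{absorbs}
a point placed before it. For a second example, take orderings $A,B$ and the system
\begin{eqnarray*}
F(x,y) &=& G(x+y)+H(x+y)\\
G(x) &=& G(x)+x\\
H(x) &=& x+H(x).
\end{eqnarray*}
Both $F(A,B)$ and $F(B,A)$ are the two-way infinite sum $\cdots+A+B+A+B+\cdots$,
so the two arguments can be \emph{rotated}. We will see that absorption and
rotation together suffice to perform transfinite computations.

The orderings defined by first-order systems such as these are the
\textbf{algebraic} orderings of Bloom and \'Esik \cite{BE}. They form level $1$ of
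a hierarchy whose level $n$ is given by the safe recursion schemes of order $n$
\cite{Damm,KNU}. Let $\omega_1=\omega$ and $\omega_{n+1}=\omega^{\omega_n}$, so
that $\epsilon_0=\sup_n\omega_n$. (All ordinals in this paper are countable.)
Bloom and \'Esik showed that scattered algebraic orderings have Hausdorff rank
less than $\omega_2$. They proposed to measure the strength of each level by an
ordinal, as one does for logical theories, and conjectured the bound
$\omega_{n+1}$ at level $n$. Braud and Carayol \cite{BC} proved this conjecture for
safe schemes.

The last question in \cite{BE} is whether isomorphism of algebraic orderings is
decidable. Isomorphism is decidable at level $0$, by a theorem of Thomas
\cite{Thomas}. For lexicographic orderings of context-free languages it is
undecidable \cite{Esik}, and in fact $\Sigma^1_1$-complete, by a theorem of Kuske,
Liu and Lohrey \cite{KLL}. That theorem necessarily uses orderings containing the
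rationals, so it says nothing about the scattered orderings to which the rank
bounds apply. Kuske \cite{Kuske} proved that rigidity of scattered context-free
orderings, and isomorphism of scattered tree automatic orderings, are
$\Pi^0_1$-hard. Recently Xiao and Sun \cite{XS} showed that equality of the trees
generated by safe schemes of order $4$ is $\Pi^0_1$-complete.

Let $\Iso_n$ be the set of pairs of safe schemes of order at most $n$ that define
isomorphic scattered orderings, and let $\Iso=\bigcup_n\Iso_n$. Our main result
identifies the ordinal of level $n$ with a number of Turing jumps.

\begin{thm}
\label{thm-main}
For every $n\geq2$, $\Iso_n$ is Turing equivalent to $\emptyset^{(\omega_{n+1})}$.
The set $\Iso$ is Turing equivalent to $\emptyset^{(\epsilon_0)}$. The lower
bounds hold for many-one reductions.
\end{thm}

Thus the degrees of these problems increase strictly with $n$. Already at level
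$2$, isomorphism is as hard as the rank bound allows for arbitrary computable
orderings. The lower bounds come from the following statement, in which $H_\gamma$
is the set at stage $\gamma$ of the jump hierarchy. It has the form of the
theorems of Ash and Knight \cite{AK} on pairs of computable structures.

\begin{thm}
\label{thm-pairs}
Given $n\geq2$ and $\gamma<\omega_{n+1}$, one can effectively find safe schemes of
order at most $n$ for scattered orderings $T\not\cong F$ and $L_0,L_1,\ldots$ such
that
$$L_x\cong T\ \hbox{ if } x\in H_\gamma,\qquad L_x\cong F\ \hbox{ if } x\notin H_\gamma.$$
\end{thm}

For algebraic orderings our result is weaker. We show that $\Iso_1$ is at least as
hard as true arithmetic, and that it is computable from $\emptyset^{(\omega^\omega)}$.

Here is the main difficulty. A scheme of order $n$ can iterate an operation on
\emph{ground} arguments $\alpha$ times, for any $\alpha<\omega_{n+1}$. But a set of
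integers is naturally represented by a function, and iterating on functions uses
up one order, which costs one $\omega$ in the tower. To reach the rank bound we
must keep an infinite set in an argument of ground type. A scheme can copy such an
argument, but cannot take it apart. We store a sequence in a word that absorbs
certain test words, one for each prefix of the sequence. We then use rotation to
combine infinitely many tests into a word whose isomorphism type records one
letter of the answer and nothing about the question asked. These words serve as
the letters of the next stored sequence.

Several ingredients have earlier sources. Kuske \cite{Kuske} uses shifts of
two-way periodic orderings to detect equality, and our sum of dials is a version
of the parity gadget of Cai, F\"urer and Immerman \cite{CFI}. The simulated
computations are a convergent form of the infinite time Turing machines of Hamkins
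and Lewis \cite{HL}. The representation of ordinals by iteration functionals is
classical \cite{Schw}; see also \cite{BC}. The upper bound is a routine argument,
and for much sharper estimates of this kind we refer to Alvir and Rossegger
\cite{AR}.

Section~\ref{sec-prelim} fixes notation, and Section~\ref{sec-upper} proves the
upper bound. Section~\ref{sec-dials} introduces dials and two operations on them.
Section~\ref{sec-store} explains how a sequence is stored and read.
Section~\ref{sec-limits} constructs the schemes that take limits, and
Section~\ref{sec-iteration} iterates them. The theorems are proved in
Section~\ref{sec-completing}, and Section~\ref{sec-conclusion} lists what remains open.

\section{Linear Orderings, Words and Recursion Schemes}
\label{sec-prelim}

All linear orderings are countable; see \cite{Rosenstein} for background. An
ordering is \textbf{scattered} if the rationals do not embed in it. Scattered sums
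of scattered orderings are scattered. Let $\mathcal{V}_0$ consist of the orderings
with at most one point, and for $\alpha>0$ let $\mathcal{V}_\alpha$ consist of the
$\Z$-indexed sums of members of $\bigcup_{\beta<\alpha}\mathcal{V}_\beta$. The
\textbf{rank} of a scattered ordering is the least $\alpha$ for which it belongs to
$\mathcal{V}_\alpha$.

A \textbf{word} is a linear ordering whose points are labeled by letters.
Isomorphisms of words preserve order and labels. We write sums of words as
products, and $\varepsilon$ for the empty word. The words $u^\omega$ and
$u^{\omega^*}$ are $uuu\cdots$ and $\cdots uuu$, and $u^\zeta=u^{\omega^*}u^\omega$.
For an infinite sequence $S$, the string of its first $d$ letters is $S\rs d$, and
$v\prec S$ means that $v$ is one of these strings.

\subsection{Recursion schemes}

Every simple type has the form $\sigma_1\to\cdots\to\sigma_m\to o$, where $o$ is
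the ground type. Its \textbf{order} is $0$ if $m=0$, and is otherwise one more than
the largest order of a $\sigma_i$. It is \textbf{homogeneous} if the $\sigma_i$ are
homogeneous and their orders are nonincreasing.

A \textbf{scheme} consists of finitely many typed nonterminals, a closed start term
of type $o$, and one rule $F\,x_1\cdots x_m=t$ for each nonterminal. Here $t$ is an
applicative term of type $o$ built from the parameters $x_i$, the nonterminals, the
binary symbol $+$, and some constants of type $o$. The order of the scheme is the
largest order of a nonterminal. The scheme is \textbf{safe} if its types are
homogeneous and, in each rule, every argument of order $j\geq1$ contains only
parameters of order at least $j$.

Unfolding a closed term $t$ of type $o$ gives a possibly infinite tree. Its leaves
labeled by constants, read from left to right, form the \textbf{word of $t$}. If the
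only constant is $\boo$, this word is just a linear ordering. We use only the
following evident properties. Rewriting a term does not change its word, and the
word of $s+t$ is the product of the words of $s$ and $t$. If $t_i$ rewrites to
$s_i+t_{i+1}$ for all $i$, the word of $t_0$ is $s_0s_1s_2\cdots$; if $t_i$ rewrites
to $t_{i+1}+s_i$, it is $\cdots s_2s_1s_0$. In particular the operations
$u^\omega$, $u^{\omega^*}$, $u^\zeta$ are given by nonterminals of order $1$, and
$\varepsilon$ is given by $\Omega=\Omega+\Omega$. We use these operations freely in
rules, write $+$ as juxtaposition there, and identify closed ground terms with their words.

We need two published results.

\begin{thm}[\cite{KNU}]
\label{thm-knu}
It is decidable whether the tree generated by a given safe scheme satisfies a given
monadic second-order sentence.
\end{thm}

\begin{thm}[\cite{BC}; \cite{BE} for $n=1$]
\label{thm-bc}
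If a safe scheme of order $n$ defines a scattered ordering, then the rank of this
ordering is less than $\omega_{n+1}$.
\end{thm}

(In the numbering of \cite{BC}, these orderings lie on level $n+1$ of the pushdown
hierarchy.) By Theorem~\ref{thm-knu}, the ordering defined by a safe scheme is
computable, uniformly in the scheme, and we can decide whether it is empty and
whether it is scattered.

Our constructions use two constants $a$ and $\bar a$. They can be removed as follows.

\begin{lem}
\label{lem-unlabel}
For a word $u$ over $\{a,\bar a\}$, let $\widehat u$ be the ordering obtained by
replacing $a$ with $\omega+1+\omega^*$ and $\bar a$ with $\omega+2+\omega^*$. Then
$\widehat u\cong\widehat v$ iff $u\cong v$. If $u$ is scattered, so is $\widehat u$.
A safe scheme for $u$ gives a safe scheme of the same order for $\widehat u$.
\end{lem}

{\sl Proof.\/} Call two points equivalent if finitely many points lie between them.
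The finite classes of $\widehat u$ are exactly the middle summands $1$ and $2$, and
their sizes and order determine $u$. The two replacement orderings are scattered
and have schemes of order $0$. \eop

\subsection{The jump hierarchy}

Ordinals below $\epsilon_0$ are coded by their Cantor normal forms, and pairs are
coded by integers. Writing $X'$ for the Turing jump of $X$, define
$$H_{<\gamma}=\{(\delta,x):\delta<\gamma,\ x\in H_\delta\},\qquad H_\gamma=(H_{<\gamma})'.$$
For a limit ordinal $\lambda\leq\epsilon_0$, we take $\emptyset^{(\lambda)}$ to be
$H_{<\lambda}$. Its Turing degree is the usual $\lambda$-th jump; see \cite{Sacks}.

\section{The Upper Bound}
\label{sec-upper}

\begin{prop}
\label{prop-upper}
For $n\geq1$, $\Iso_n$ is computable from $\emptyset^{(\omega_{n+1})}$, uniformly
in $n$. Hence $\Iso$ is computable from $\emptyset^{(\epsilon_0)}$.
\end{prop}

{\sl Proof.\/} We may assume that the given orderings $L,L'$ are nonempty and
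scattered. On each of them, let $\sim_0$ be equality, let $x\sim_{\alpha+1}y$ hold
when the interval between $x$ and $y$ meets finitely many $\sim_\alpha$-classes, and
take unions at limits. The classes $[x]_\alpha$ are convex. Whether $x\sim_\alpha y$
depends only on the interval between $x$ and $y$, so isomorphisms between convex
subsets preserve $\sim_\alpha$. By induction, an ordering in $\mathcal{V}_\alpha$ has
at most one $\sim_\alpha$-class.

For $x\in L$ and $y\in L'$, let $P_\alpha(x,y)$ say that some isomorphism
$[x]_\alpha\to[y]_\alpha$ sends $x$ to $y$. Then $P_0$ always holds.

The class $[x]_{\alpha+1}$ is a sum of $\sim_\alpha$-classes, indexed by an interval
of $\Z$ in which $[x]_\alpha$ has index $0$. So $P_{\alpha+1}(x,y)$ holds iff
$P_\alpha(x,y)$ holds, the index sets for $x$ and $y$ are equal, and any two classes
with the same index contain points related by $P_\alpha$.

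At a limit $\lambda$, $P_\lambda(x,y)$ holds iff $P_\beta(x,y)$ holds for all
$\beta<\lambda$. For the nontrivial direction, choose an isomorphism witnessing
$P_{\beta+1}(x,y)$ for each $\beta<\lambda$, and restrict it to
$[x]_{\beta+1}\setminus[x]_\beta$. These sets partition $[x]_\lambda\setminus\{x\}$,
and the restrictions, together with $x\mapsto y$, form an isomorphism.

Each successor step is arithmetical in the preceding one, and each limit step uses
one quantifier over the earlier steps. By effective transfinite recursion,
$\sim_\alpha$ and $P_\alpha$ are computable from $H_{\omega\cdot\alpha}$, uniformly
in $\alpha$ and in the schemes. If $\alpha<\omega_{n+1}$, then
$\omega\cdot(\alpha+1)<\omega_{n+1}$. So with the given oracle we can search for an
$\alpha<\omega_{n+1}$ at which both orderings have a single class. The search
succeeds by Theorem~\ref{thm-bc}. We then test whether $P_\alpha(x,y)$ holds for some
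$x,y$. \eop

\section{Balanced Words and Dials}
\label{sec-dials}

We regard $a$ and $\bar a$ as brackets, and write $\br{u}$ for $a\,u\,\bar a$. A
\textbf{matching} of a word over $\{a,\bar a\}$ is a partition of its positions into
pairs $i<j$, with $i$ labeled $a$ and $j$ labeled $\bar a$, such that any two pairs
span nested or disjoint intervals.

\begin{deff}
A word is \textbf{balanced} if it is scattered and has a matching with no infinite
descending chain of nested pairs.
\end{deff}

Infinite ascending chains are allowed. Balanced words are closed under
$u\mapsto\br u$ and under scattered products. Each pair has an ordinal
\textbf{height}, namely its rank in the well-founded nesting relation.

\begin{lem}
\label{lem-bal}
A balanced word has only one matching. Hence isomorphisms of balanced words
preserve pairs, nesting and heights. In particular, for balanced words $u_i,v_j$ and
scattered index sets $I,J$,
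$$\prod_{i\in I}\br{u_i}\cong\prod_{j\in J}\br{v_j}$$
iff there is an isomorphism $h:I\to J$ with $u_i\cong v_{h(i)}$ for all $i$.
\end{lem}

{\sl Proof.\/} Let $M$ be a well-founded matching and $M'$ a different matching. Take
a minimal pair $(i,j)$ of $M$ that is not in $M'$. The positions between $i$ and $j$
are paired among themselves by $M$, and therefore by $M'$. So the $M'$-partner of $i$
lies after $j$, and that of $j$ lies before $i$. These two pairs cross, a
contradiction. The last assertion follows by considering the outermost pairs. \eop

Fix an integer $k\geq2$, and let $\Sigma=\Z/k\Z$.

\begin{deff}
A \textbf{dial} is a tuple $D=(D_i)_{i\in\Sigma}$ of balanced words. We write
$D\cong E$ if $D_i\cong E_i$ for all $i$. The \textbf{rotation} of $D$ by $s$ is
$D^{[s]}=(D_{i+s})_{i\in\Sigma}$. A dial is \textbf{flat} if its components are all
isomorphic, \textbf{sharp} if no two are isomorphic, and \textbf{aperiodic} if
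$D^{[s]}\cong D$ only for $s=0$.
\end{deff}

Sharp dials are aperiodic. The \textbf{sum} of two dials is defined by
$$(D\oplus E)_s=\Big(\prod_{i=0}^{k-1}\br{\br{D_i}\br{E_{s-i}}}\Big)^\zeta.$$
Iterated sums are associated to the left.

\begin{lem}
\label{lem-sum}
\begin{enumerate}
\item $D^{[r]}\oplus E^{[s]}\cong(D\oplus E)^{[r+s]}$.
\item If $D$ or $E$ is flat, then $D\oplus E$ is flat.
\item If $D$ and $E$ are aperiodic, then $D\oplus E$ is sharp.
\end{enumerate}
\end{lem}

{\sl Proof.\/} For the first claim, shift the periodic word by $r$ factors. The second
follows, since a dial is flat iff it is isomorphic to all its rotations. For the
third, suppose $(D\oplus E)_s\cong(D\oplus E)_{s'}$. By Lemma~\ref{lem-bal} there is an
$r\in\Sigma$ with $D_i\cong D_{i+r}$ and $E_{s-i}\cong E_{s'-i-r}$ for all $i$. Then
$r=0$, and so $s=s'$. \eop

Our second operation takes a limit of rotations. For a balanced word $U$ and a dial
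$W$, put $B_i=\br{\br U\br{W_i}}$ and
\begin{eqnarray*}
Z(U,W)&=&B_0B_1\cdots B_{k-1}\\
\lambda(U,W)&=&Z(U,W)^{\omega^*}\,a\,a\\
\rho(U,W)&=&\bar a\,\br{W_0}\,\bar a\,B_1\cdots B_{k-1}\,Z(U,W)^\omega.
\end{eqnarray*}
Thus $\lambda(U,W)\,U\,\rho(U,W)\cong Z(U,W)^\zeta$. This product singles out a copy of
$U$ that stands next to $W_0$. Rotating $W$ changes the copy that is singled out, but
does not change the isomorphism type of $Z(U,W)^\zeta$.

Given a balanced word $U_e$ and dials $W_t$, $t\geq e$, let $U_{t+1}=Z(U_t,W_t)^\zeta$,
$\lambda_t=\lambda(U_t,W_t)$ and $\rho_t=\rho(U_t,W_t)$. Define the \textbf{envelope}
$$\Env(U_e;W_e,W_{e+1},\ldots)=(\cdots\lambda_{e+1}\lambda_e)\;U_e\;(\rho_e\rho_{e+1}\cdots).$$
It is an increasing union of intervals isomorphic to $U_e,U_{e+1},\ldots$, which we call
its \emph{central} intervals. It is a scattered product of scattered words, and the
matchings of the central intervals extend one another. So it is balanced.

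\begin{lem}
\label{lem-env}
Let $V_0,V_1,\ldots$ be dials, let $U_0=\varepsilon$ and $U_{t+1}=Z(U_t,V_t)^\zeta$, and
define a dial $L$ by
$$L_i=\Env(\varepsilon;V_0^{[i]},V_1^{[i]},\ldots).$$
\begin{enumerate}
\item Suppose that $U\cong U_e$ and $W_t\cong V_t^{[s_t]}$ for $t\geq e$, where $s_t=s$
for all large $t$. Then $\Env(U;W_e,W_{e+1},\ldots)\cong L_s$.
\item If $V_t$ is flat for all large $t$, then $L$ is flat.
\item If $V_t$ is sharp for all large $t$, then $L$ is sharp.
\end{enumerate}
\end{lem}

{\sl Proof.\/} In the first claim, the $t$-th central interval of either envelope is
isomorphic to $U_t$, whatever the rotations are. Choose $t$ beyond which all rotations
equal $s$. Outside the $t$-th central intervals, the two envelopes consist of
isomorphic factors. The second claim follows from the first.

For the third, let $C_t$ be the pair of $L_i$ immediately enclosing the $t$-th central
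interval, and let $C^+_t$ be the pair immediately enclosing $C_t$. The word inside
$C^+_t$ is $\br{U_t}\br{(V_t)_i}$. The pairs containing $C_0$ are exactly
$$C_0\subset C_0^+\subset C_1\subset C_1^+\subset\cdots,$$
their heights increase strictly, and every position lies inside one of them. Define
$\widetilde C_t$ and $\widetilde C^+_t$ in $L_j$ in the same way. The heights of $C_t$ and
$\widetilde C_t$ are equal, since both depend only on $U_t$.

Let $h:L_i\to L_j$ be an isomorphism. For large $t$, the pair $h(C_t)$ contains
$\widetilde C_0$. So it belongs to the chain of $L_j$, and by its height it is
$\widetilde C_t$. Then $h(C^+_t)=\widetilde C^+_t$, which gives $(V_t)_i\cong(V_t)_j$. Hence
$i=j$. \eop

\section{Storing a Sequence in a Word}
\label{sec-store}

For finite strings $v$ over $\Sigma$, define well-ordered words $p(v)$ over $\Sigma$ by
$$p(\varepsilon)=\varepsilon,\qquad p(vc)=(p(v)\,c)^\omega .$$
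Since $p(vc)\cong p(v)\,(c\,p(v))^\omega$, the words $p(S\rs e)$ of a sequence
$S\in\Sigma^\omega$ are prefixes of one another. Their union is
$$y(S)=\prod_{e<\omega}\big(S(e)\,p(S\rs e)\big)^\omega .$$

\begin{lem}
\label{lem-absorb}
$p(v)\,c\,y(S)\cong y(S)$ iff $vc\prec S$.
\end{lem}

{\sl Proof.\/} If $vc\prec S$, then $y(S)$ begins with $(p(v)c)^\omega$, which absorbs
$p(v)c$. Conversely, iterating the isomorphism shows that $y(S)$ begins with
$(p(v)c)^m$ for every $m$. A well-ordered word has at most one prefix of each length, so
$y(S)$ begins with $p(vc)$. The length of $p(w)$ is an ordinal $\ell_{|w|}$ depending only
on $|w|$. Hence $p(vc)\cong p(S\rs(|v|+1))$. For $i<|w|$, the letter of $p(w)$ at position
$\ell_i$ is $w(i)$. Thus $vc\prec S$. \eop

For a word $u$ over $\Sigma$ and a dial $D$, let $u[D]$ be obtained by replacing each
letter $i$ with $\br{D_i}$. If $D$ is sharp and $u,u'$ are scattered, then
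$u[D]\cong u'[D]$ iff $u\cong u'$, by Lemma~\ref{lem-bal}.

\begin{deff}
A \textbf{state} is a $(k+1)$-tuple of words $P=(D,Y)$. It \textbf{stores} the sequence
$S\in\Sigma^\omega$ if $D$ is a sharp dial and $Y\cong y(S)[D]$.
\end{deff}

We now show how to read a stored sequence while using $D$ and $Y$ only as whole
factors. For a word $p$ and $c\in\Sigma$, let $T_c(P,p)$ be the tuple
$(p\,\br{D_c}\,Y,\;Y,\ldots,Y)$ of length $k$. For a dial $O$, let
$$\nxt_c(P,p,O)=\big((p\,\br{D_c})^\omega,\ \ O\oplus T_{c_1}(P,p)\oplus\cdots\oplus T_{c_{k-1}}(P,p)\big),$$
where $c_1,\ldots,c_{k-1}$ are the letters other than $c$. Starting from
$(p_\varepsilon,O_\varepsilon)=(\varepsilon,D)$, define
$(p_{vc},O_{vc})=\nxt_c(P,p_v,O_v)$. Note that $p_v=p(v)[D]$.

\begin{lem}
\label{lem-probe}
If $P$ stores $S$, then $O_v$ is sharp when $v\prec S$, and flat otherwise.
\end{lem}

{\sl Proof.\/} By Lemma~\ref{lem-absorb}, $T_c(P,p_v)$ is flat if $vc\prec S$. Otherwise
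its first component is not isomorphic to any other, so it is aperiodic. Now use
induction and Lemma~\ref{lem-sum}. If $vc\prec S$, all the summands of $O_{vc}$ are
aperiodic. If not, then either $v\not\prec S$ or $vc'\prec S$ for some $c'\neq c$, and one
summand is flat. \eop

For $g:\Sigma^d\to\Sigma$, define a dial $K^g_d(P)$ by
$$K^g_d(P)_i=\prod_{v\in\Sigma^d}\br{(O_v)_{i+g(v)}},$$
with the factors in lexicographic order. When $g$ is constantly $0$, we write $K_d(P)$.

\begin{cor}
\label{cor-read}
If $P$ stores $S$, then $K_d(P)$ is sharp, and $K_d^g(P)\cong K_d(P)^{[g(S\rs d)]}$.
\end{cor}

{\sl Proof.\/} In the product, only the factor with $v=S\rs d$ has an isomorphism type
that depends on the subscript. \eop

\section{Taking Limits by Recursion Schemes}
\label{sec-limits}

A \textbf{local rule} is a map $r:\Sigma^\omega\to\Sigma^\omega$ given by a deterministic
finite automaton $(Q,\delta,q_0)$ and a function $\out:Q\to\Sigma$, through
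$$r(S)(e)=g(S\rs(e+2)),\qquad\hbox{where } g(v)=\out(\delta(q_0,v)).$$
The identity $\id$ is a local rule. So is any map in which the new letter at $e$ depends
only on the old letters at $e-1,e,e+1$, with a separate clause for $e=0$. A sequence of
elements of $\Sigma^\omega$ \textbf{converges} if each coordinate is eventually constant.

Suppose that $P_t$ stores $S_t$, for $t\geq0$, and that $r(S_t)$ converges to $S$. We first
construct a state storing $S$, and then show that a scheme can carry out the
construction.

\subsection{The limit state}

For a state $P=(D,Y)$, define
$$X_0(P)=D,\qquad X_{t+1}(P)=X_t(P)\oplus K_{t+2}(P).$$
For $t>e$, define $X^e_t(P)$ by the same recursion, except that the summand $K_{e+2}(P)$ is
replaced with $K^g_{e+2}(P)$. By Lemma~\ref{lem-sum} and Corollary~\ref{cor-read}, the dial
$V_t=X_{t+1}(P_t)$ is sharp, and
\begin{eqnarray}
\label{eq-rot}
X^e_{t+1}(P_t)&\cong&V_t^{[r(S_t)(e)]}\qquad(t\geq e).
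\end{eqnarray}
The right side depends on $e$ only through the rotation. This is the reason for adding up
the dials of all depths.

Let $U_t$ and $L$ be obtained from the $V_t$ as in Lemma~\ref{lem-env}, and let
$$E_e=\Env\big(U_e;\,X^e_{e+1}(P_e),\,X^e_{e+2}(P_{e+1}),\ldots\big).$$
By that lemma and (\ref{eq-rot}), $L$ is sharp and
\begin{eqnarray}
\label{eq-letter}
E_e&\cong&L_{S(e)}.
\end{eqnarray}
Finally, put
$$p_0=\varepsilon,\qquad p_{e+1}=(p_e\br{E_e})^\omega,\qquad Y^*=\prod_{e<\omega}(\br{E_e}\,p_e)^\omega .$$
By (\ref{eq-letter}), $Y^*\cong y(S)[L]$. Thus the \textbf{limit state} $(L,Y^*)$ stores $S$.

\subsection{The schemes}

Define homogeneous types $\tau_j$ of order $j$ by $\tau_0=o$ and
$$\tau_{j+1}=\underbrace{\tau_j\to\cdots\to\tau_j}_{k+1}\to\tau_j .$$
A \textbf{$j$-object} is a $(k+1)$-tuple of closed terms of type $\tau_j$. The words of a
$0$-object form a state. If $f$ is a $(j+1)$-object and $z$ is a $j$-object, then $fz$ is the
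$j$-object obtained by applying each component of $f$ to all the components of $z$. We write
$f^tz$ for $t$-fold application. If $\vec b=b_{j-1},\ldots,b_0$, where $b_i$ is an $i$-object,
then $z\vec b$ is a $0$-object. Below, a rule whose value is a tuple abbreviates one rule for
each component.

\begin{prop}
\label{prop-lim}
Let $r$ be a local rule and $j\geq0$. There is a $(j+2)$-object $\Lim^r_j$, defined by safe
rules of order $j+2$, with the following property. If $f$ is a $(j+1)$-object, $z$ is a
$j$-object, $f^tz\vec b$ stores $S_t$ for each $t$, and $r(S_t)$ converges to $S$, then
$\Lim^r_j\,f\,z\,\vec b$ stores $S$.

Moreover, for each fixed $f$, one can define a $(j+1)$-object with the property just stated
for $\Lim^r_jf$, by adding safe rules of order $\max(j+1,2)$ to the rules for $f$.
\end{prop}

{\sl Proof.\/} Add to $Q$ a state $q_*$ with $\delta(q_*,c)=q_*$ and $\out(q_*)=0$. We use a
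tuple $R=(R^{q,i})_{q\in Q,\,i\in\Sigma}$ of functions of order $1$, with ground arguments
$P,p,O$. Define the initial tuple $R_0$ and the operation $\Step$ by
\begin{eqnarray*}
R_0^{q,i}(P,p,O)&=&\br{O_{i+\out(q)}}\\
(\Step\,R)^{q,i}(P,p,O)&=&\prod_{c\in\Sigma}R^{\delta(q,c),i}\big(P,\nxt_c(P,p,O)\big).
\end{eqnarray*}
Let $R_d=\Step^dR_0$. By induction on $d$, the tuple $(R_d^{q,i}(P,\varepsilon,D))_{i\in\Sigma}$
is $K_d^g(P)$ for $q=q_0$, and is $K_d(P)$ for $q=q_*$. (For the induction, allow arbitrary
$q$ and arbitrary initial values of $p,O$.)

We also use a $k$-tuple $X$ of functions of order $1$, with ground arguments $P=(D,Y)$. Define
\begin{eqnarray*}
X_0(P)&=&D\\
(\Add_q\,X\,R)(P)&=&X(P)\oplus\big(R^{q,i}(P,\varepsilon,D)\big)_{i\in\Sigma}.
\end{eqnarray*}
So the functions of the preceding subsection are given by the closed terms
$$X_{t+1}=\Add_{q_*}X_tR_{t+2},\qquad X^e_{e+1}=\Add_{q_0}X_eR_{e+2},$$
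$$X^e_{t+1}=\Add_{q_*}X^e_tR_{t+2}\quad(t>e).$$

The remaining three nonterminals also have the parameters $f$ and $\vec b$. These are passed on
unchanged, and we omit them. Using the abbreviations
$$P=z\vec b,\qquad X^+=\Add_{q_*}X\,R,\qquad R^+=\Step\,R,$$
the first two rules are
\begin{eqnarray*}
\Lft(z,R,X,U)&=&\Lft\big(fz,R^+,X^+,Z(U,X(P))^\zeta\big)\ \lambda(U,X(P))\\
\Rgt(z,R,X,U)&=&\rho(U,X(P))\ \Rgt\big(fz,R^+,X^+,Z(U,X(P))^\zeta\big).
\end{eqnarray*}
Write $N(z,R,X,U)$ for $\Lft(z,R,X,U)\;U\;\Rgt(z,R,X,U)$, and $E$ for
$N(z,R^+,\Add_{q_0}X\,R,U)$. The third rule is
$$\Store(z,R,X,U,p)=(\br E\,p)^\omega\ \Store\big(fz,R^+,X^+,Z(U,X^+(P))^\zeta,(p\br E)^\omega\big).$$
Finally, $\Lim^r_j\,f\,z\,\vec b$ is the tuple
$$\Big(\big(N(z,R_3,X_1^{[i]},\varepsilon)\big)_{i\in\Sigma},\ \ \Store(z,R_2,X_0,\varepsilon,\varepsilon)\Big),$$
where $X_1^{[i]}$ is the rotation of the tuple of terms $X_1$.

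Let $P_t=f^tz\vec b$. In $N(z,R_3,X_1^{[i]},\varepsilon)$, the dial $X(P)$ used at step $t$ is
isomorphic to $V_t^{[i]}$, by Lemma~\ref{lem-sum}. So the word of this term is $L_i$. After $e$
steps, the arguments of $\Store$ are $f^ez,R_{e+2},X_e,U_e,p_e$. The term $E$ is then
\begin{eqnarray}
\label{eq-term}
&N\big(f^ez,\,R_{e+3},\,X^e_{e+1},\,U_e\big).&
\end{eqnarray}
This term uses the dials $X^e_{t+1}(P_t)$, $t\geq e$, so its word is $E_e$. Hence the last
component is $Y^*$, and we have obtained the limit state.

To make the types homogeneous, list the parameters of each nonterminal by decreasing order. The
arguments of positive order occurring in the rules are of four kinds: parameters; closed terms;
the terms $R^+$ and $\Add_qX\,R$, which have order $1$ and contain only parameters of order $1$;
and, when $j\geq1$, the terms $fz$, which have order $j$ and contain only parameters of orders $j$
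and $j+1$. Thus the rules are safe. Their order is $j+2$. If we substitute a fixed closed $f$ and
delete it from the parameter lists, the order of the new rules is $\max(j+1,2)$. \eop

We write $\Lim_j$ for $\Lim_j^{\id}$, and $f^\infty$ for the object given by the last part of the
proposition when $r=\id$.

\section{Transfinite Iteration}
\label{sec-iteration}

Call a partial map $\Phi$ on $\Sigma^\omega$ \textbf{realizable} if there is a $1$-object $f$,
defined by safe rules of order at most $2$, such that $fz$ stores $\Phi(S)$ whenever $z$ stores a
sequence $S$ in the domain of $\Phi$. Realizable maps are closed under composition. Let $I$ be the
$1$-object consisting of the projections. Then $\Lim^r_0I$ realizes the local rule $r$. If $f$
realizes $\Phi$, then $\Lim_0f$ realizes $S\mapsto\lim_t\Phi^t(S)$, on the sequences for which this
limit exists.

We identify a set of integers with its characteristic sequence, using $0,1\in\Sigma$.

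\begin{lem}
\label{lem-arith}
Let $\Gamma(A)=\{e:\varphi(A,e)\}$, where $\varphi$ is an arithmetical formula. Then $\Gamma$ is
realizable for all sufficiently large $k$.
\end{lem}

{\sl Proof.\/} By Post's theorem, $\Gamma$ is a finite composition of operators $A\mapsto W^A$, where
$W^A$ is the set accepted by a fixed machine with oracle $A$. It suffices to treat one such operator.
Let $W_s$ be the set of $x\leq s$ accepted within $s$ steps using only queries at most $s$, and let
$W_{-1}=\emptyset$.

Consider the following Turing machine with a one-way infinite tape. Cell $e$ holds the input bit
$A(e)$, an output bit that is initially $0$, and a work symbol. At the start of round $s$, the head
is on cell $s$, and the work track from that cell onwards records $s$, $A\rs s$ and $W_{s-1}$. The
machine reads $A(s)$ and computes $W_s$, without moving to the left of cell $s$. For each
$x\in W_s\setminus W_{s-1}$, it sets the output bit of cell $x$ to $1$, without moving to the left of
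cell $x$. It then writes the new record, beginning at cell $s+1$.

After round $e$, cell $e$ is visited only during the trips made for numbers $x\leq e$. So each cell
is visited finitely often. The configurations therefore converge, and in the limit the output bits
spell $W^A$.

Take $k$ large enough that a cell, together with the control state if the head is on it, can be coded
by one letter of $\Sigma$. Forming the initial configuration, making one step, and extracting the
output bits are all local rules. The operator is the composition of the first rule, the limit of the
iterates of the second, and the third. \eop

We apply the lemma to one operator. Let $A$ range over sets of pairs $(\gamma,x)$, where
$\gamma<\epsilon_0$ and $x\in\N\cup\{*\}$. Let $\Gamma(A)$ consist of $A$ and all pairs $(\gamma,x)$
such that
\begin{itemize}
\item $(\delta,*)\in A$ for every $\delta<\gamma$, and
\item $x=*$ or $x\in\{(\delta,y)\in A:\delta<\gamma,\ y\in\N\}'$.
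\end{itemize}
Put $A_0=\emptyset$ and $A_{\beta+1}=\Gamma(A_\beta)$, and take unions at limits. By induction,
\begin{eqnarray}
\label{eq-stage}
A_\beta&=&\{(\gamma,x):\gamma<\beta,\ x\in H_\gamma\cup\{*\}\}\qquad(\beta<\epsilon_0).
\end{eqnarray}
\emph{In the rest of this section, $k$ is fixed so that $\Gamma$ is realizable.}

\begin{deff}
A $0$-object \textbf{has value} $\beta$ if it stores $A_\beta$. A $(j+1)$-object $f$ has value
$\gamma$ if $fz$ has value $\beta+\omega^\gamma$ whenever the $j$-object $z$ has value $\beta$. All
values are below $\epsilon_0$.
\end{deff}

\begin{lem}
\label{lem-sup}
Let $z_t$ be $j$-objects with values $\beta_0<\beta_1<\cdots$, and let $\beta=\sup_t\beta_t<\epsilon_0$.
Let $w$ be a $j$-object such that, whenever the states $z_t\vec b$ store the terms of a convergent
sequence, $w\vec b$ stores its limit. Then $w$ has value $\beta$.
\end{lem}

{\sl Proof.\/} For $j=0$, the sets $A_{\beta_t}$ increase to $A_\beta$. For $j>0$, let the
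$(j-1)$-object $b$ have value $\delta$. The objects $z_tb$ have the values $\delta+\omega^{\beta_t}$,
which increase strictly to $\delta+\omega^\beta$. Apply the induction hypothesis to these objects and
$wb$. \eop

\begin{cor}
\label{cor-value}
If a $(j+1)$-object $f$ has value $\gamma$, then $\Lim_jf$ and $f^\infty$ have value $\gamma+1$.
Hence $\Lim_j$ has value $0$.
\end{cor}

{\sl Proof.\/} If $z$ has value $\beta$, then $f^tz$ has value $\beta+\omega^\gamma\cdot t$. These
values increase strictly to $\beta+\omega^{\gamma+1}$. Use Proposition~\ref{prop-lim} and
Lemma~\ref{lem-sup}. The last claim holds because $\gamma+1=\gamma+\omega^0$. \eop

\begin{prop}
\label{prop-reach}
Given $n\geq2$ and $\gamma<\omega_{n+1}$, one can compute a $0$-object, defined by safe rules of order
at most $n$, that stores $A_\beta$ for some $\beta>\gamma$.
\end{prop}

{\sl Proof.\/} For each $j\leq n$ we have a $j$-object $G_j$ of value $0$, whose rules have order at most
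$n$. For $G_0$, take the sharp dial $D_i=\br\varepsilon^i$, $0\leq i<k$, together with the word
$y(0^\omega)[D]$. The latter is $M(\varepsilon)$, where
$$M(p)=(\br{D_0}\,p)^\omega\,M\big((p\br{D_0})^\omega\big).$$
For $G_1$, take an object realizing $\Gamma$. For $j\geq2$, take $G_j=\Lim_{j-2}$.

Let $F_0=G_n$ and $F_{i+1}=F_i^\infty$. By Corollary~\ref{cor-value}, the $n$-object $F_i$ has value $i$.
By the last part of Proposition~\ref{prop-lim}, with $j=n-1$, its rules have order at most $n$. Now
$F_iG_{n-1}$ has value $\omega^i$, and each further application exponentiates the value once more. So
$$F_i\,G_{n-1}\cdots G_1\,G_0$$
has as its value the result of applying $\xi\mapsto\omega^\xi$ to $i$, $n$ times. These ordinals are
cofinal in $\omega_{n+1}$, and we choose $i$ so that the value exceeds $\gamma$. \eop

\section{Completing the Proof}
\label{sec-completing}

{\sl Proof of Theorem~\ref{thm-pairs}.\/} Let $z$ be the object of Proposition~\ref{prop-reach}, storing
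$A_\beta$. Consider $\Lim_0\,I\,z$, the limit state of the constant sequence $z$. Its dial $L$ is sharp.
From $e$ we can compute the closed term (\ref{eq-term}), whose word is isomorphic to $L_{A_\beta(e)}$ by
(\ref{eq-letter}). If $e$ is the code of $(\gamma,x)$, then by (\ref{eq-stage}) this word is isomorphic to
the component $L_1$ when $x\in H_\gamma$, and to the component $L_0$ otherwise. All these words are
balanced, hence scattered, and their rules are safe and of order at most $n$. Lemma~\ref{lem-unlabel}
turns them into the required orderings. \eop

{\sl Proof of Theorem~\ref{thm-main}.\/} The upper bounds are Proposition~\ref{prop-upper}. For the lower
bound at level $n$, send $(\gamma,x)$ with $\gamma<\omega_{n+1}$ to the pair of schemes for $L_x$ and $T$
given by Theorem~\ref{thm-pairs}. Send all other inputs to a fixed pair outside $\Iso$. This is a many-one
reduction of $H_{<\omega_{n+1}}$ to $\Iso_n$. Since Theorem~\ref{thm-pairs} is uniform in $n$, we also
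obtain a many-one reduction of $H_{<\epsilon_0}$ to $\Iso$. \eop

The operation $\Step$ has order $2$, so a first-order scheme cannot read a stored sequence in the way
described above. The operations of Section~\ref{sec-dials} are first-order, however, and they give the
following bounds. We code polynomials by finite words, as in \cite{KLL,Kuske}.

\begin{prop}
\label{prop-one}
True arithmetic is many-one reducible to $\Iso_1$, and $\Iso_1$ is computable from
$\emptyset^{(\omega^\omega)}$.
\end{prop}

{\sl Proof.\/} The second claim is part of Proposition~\ref{prop-upper}. For the first, let $k=2$, so that
every dial is flat or sharp. Every sentence of arithmetic is effectively equivalent to a prenex sentence
whose matrix is an equation $\pi_0=\pi_1$ between polynomials with coefficients in $\N$. Let $d$ bound
their degrees. The \emph{record} of a tuple $\vec x$ is the tuple of finite words
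$\br\varepsilon^{m(\vec x)}$, where $m$ ranges over the monomials of degree at most $d$, including $1$. By
the binomial theorem, the record of $(\vec x,t+1)$ is obtained from that of $(\vec x,t)$ by fixed
concatenations. The record of $(\vec x,0)$ consists of empty words and components of the record of $\vec x$.

For each subformula $\varphi(\vec x)$, we define a pair of nonterminals of order $1$ which, applied to the
record of $\vec x$, gives a dial $F_\varphi(\vec x)$ that is flat iff $\varphi(\vec x)$ is true. For the
matrix, take $F_\varphi(\vec x)_i=\br\varepsilon^{\pi_i(\vec x)}$. For $\varphi=\forall t\,\psi$, take
$$F_\varphi(\vec x)_i=\prod_{t<\omega}\br{F_\psi(\vec x,t)_i},$$
which is correct by Lemma~\ref{lem-bal}. For $\varphi=\exists t\,\psi$, let
$V_t=F_\psi(\vec x,0)\oplus\cdots\oplus F_\psi(\vec x,t)$, and take the dial $L$ of Lemma~\ref{lem-env}. If
$\varphi(\vec x)$ is true, then $V_t$ is eventually flat; otherwise every $V_t$ is sharp. So this case is also
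correct.

The infinite products are generated by recursions on $t$ whose parameters are the record of $(\vec x,t)$ and,
in the last case, $V_t$ and $U_t$. All of these are ground. Finally, apply Lemma~\ref{lem-unlabel} to the two
components of the dial of the sentence. \eop

\section{Conclusion and Open Problems}
\label{sec-conclusion}

Bloom and \'Esik suggested that ordinals measure the strength of recursive definitions, with $\epsilon_0$ as
the ordinal of the whole hierarchy. Theorem~\ref{thm-main} gives this suggestion a computational meaning. From
level $2$ on, the bound on the Hausdorff rank is exactly the number of jumps needed to compare two scattered
orderings. By Theorem~\ref{thm-pairs}, the difficulty is already present in recognizing individual orderings:
for every $\gamma<\omega_{n+1}$, there is one ordering of level $n$ whose schemes are $H_\gamma$-hard to recognize.

Our lower bounds hold all the more for schemes that need not be safe. We used safety in the upper bound only
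through Theorems~\ref{thm-knu} and~\ref{thm-bc}.

We have not determined the degree at level $1$, and we end with two problems.

\medskip\noindent
\textbf{Problem.} Where does $\Iso_1$ lie between $\emptyset^{(\omega)}$ and $\emptyset^{(\omega^\omega)}$? Our
reader tests all $k^d$ possible prefixes of length $d$, and we see no way to do this with ground parameters
alone. It may be that $\Iso_1$ is equivalent to true arithmetic.

\medskip\noindent
\textbf{Problem.} Is it decidable, given two schemes of arbitrary order, whether the ordering defined by the
first embeds in the ordering defined by the second?

\end{document}
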